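\documentclass[reqno]{amsart}
\usepackage{amssymb}

\def\Var{\mathrm{Var}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{remark}{Remark}

\title[On the embedding theorem for dendriform algebras]
{On a short proof of the embedding theorem for dendriform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of V.~Gubarev and P.~Kolesnikov (arXiv:1107.6021), dendriform
dialgebras and trialgebras in a variety Var embed into Rota---Baxter algebras
from Var, of weight zero and of any given nonzero weight, respectively.
We deduce this theorem from the fact that the double $A\oplus A'$ has two
subalgebras complementary to $A'$, the first summand and the diagonal.
The defining identities of Var take their values in both subalgebras, and
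therefore vanish. The same two subalgebras are the kernels of the required
operators of weights $0$ and~$1$.
\end{abstract}

\maketitle

\section{Introduction}

Rota---Baxter operators go back to a paper of 1960 by G.~Baxter \cite{Baxter}.
These are linear maps $R$ of an algebra into itself such that
\[
 R(x)R(y)=R\big(R(x)y+xR(y)+\lambda xy\big)
\]
for a fixed scalar $\lambda$, the weight. Some forty years later,
J.-L.~Loday \cite{Loday} introduced dendriform dialgebras and, together with
M.~Ronco \cite{LodayRonco}, dendriform trialgebras. M.~Aguiar \cite{Aguiar}
in 2000 and K.~Ebrahimi-Fard \cite{Fard} in 2002 found that an associative
Rota---Baxter algebra carries these structures.

The inverse problem is to embed a given dendriform algebra into a
Rota---Baxter algebra. In the associative case, K.~Ebrahimi-Fard and L.~Guo
\cite{FardGuo} did this for free objects, and Y.~Chen and Q.~Mo \cite{ChenMo}
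for all dendriform dialgebras in characteristic zero. In 2011, C.~Bai,
O.~Bellier, L.~Guo and X.~Ni \cite{BBGN} defined dendriform algebras for any
variety $\Var$ given by polylinear identities in binary operations, and
V.~Gubarev and P.~Kolesnikov \cite{GK} solved the problem in this generality.
They embedded a dendriform algebra $A$ into its double $\hat A=A\oplus A'$.

The essential point is that $\hat A$ belongs to $\Var$. The dendriform axioms
say that a defining identity $f$ of $\Var$ vanishes as soon as one of its
arguments lies in $A'$. They do not directly cover the case when all arguments
lie in $A$. In \cite[Lemma~3]{GK}, this case is settled by a summation formula
over all nonempty sets of variables, proved by induction on monomials. The
Rota---Baxter relation is then checked by expanding both sides. In 2014 the
same authors \cite{GK14} proposed a second approach, which also allows
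operations of higher arity. It defines dendriform algebras through tensor
products with Perm-algebras and commutative trialgebras. The double is one of
these products, so the work moves to the comparison of the two definitions,
where the summation formula appears again \cite[Lemma~3.4]{GK14}.

In the present note, we keep the construction of \cite{GK} and prove the
theorem without the summation formula, the expansion, or any auxiliary operad.
The idea is as follows. Since $f$ vanishes when an argument lies in $A'$, its
arguments may be changed freely modulo $A'$. We can move all of them into $A$,
and we can move all of them into the diagonal $\{a+a'\mid a\in A\}$. These are
two subalgebras with zero intersection, so $f=0$. Next, consider the linear map
which sends $a'$ to $a$ and kills one of the two subalgebras. A single argument
shows that it is a Rota---Baxter operator, of weight $0$ for the first choice
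and of weight $1$ for the second. The only induction left is the one that
unwinds the recursive definition of the dendriform axioms
(Lemma~\ref{lem:value} below, which is Lemma~4 of \cite{GK}).

The diagonal subalgebra itself is known. For associative algebras, V.~Gubarev
\cite[Lemma~2.3]{Gub26} notes that the operator of weight $1$ comes from the
decomposition of $\hat A$ into $A$ and the diagonal, referring to \cite{GK} for
the embedding theorem. The link between such decompositions and Rota---Baxter
operators is classical, see F.~V.~Atkinson \cite{Atkinson}. A normal subgroup
with two complements appears in the triply factorized groups which Ya.~Sysak
attached to radical rings, and in their extension to skew braces
(see \cite{SV}). T.~Letourmy \cite{Letourmy} describes post-Lie algebras in
similar terms, and V.~Bardakov and V.~Gubarev \cite{BG} proved a group analogue
of the embedding theorem. What we have not seen elsewhere is the use of the two
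complements to \emph{prove} that the double lies in the variety, and their use
to treat both weights at once.

Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:emb} the
proof, which depends on no outside result. Section~\ref{sec:skew} treats the
skew trialgebras of \cite{GK}.

\section{Dendriform algebras in a variety}\label{sec:def}

Let $\Bbbk$ be any field and $\Omega=\{\circ_i\mid i\in I\}$ any set of
symbols. An $\Omega$-algebra is a $\Bbbk$-space with a bilinear product for each
symbol. Fix a variety $\Var$ of $\Omega$-algebras given by a set $S$ of
polylinear identities of degree at least two.

An $\Omega^{(3)}$-algebra has three bilinear products $\vdash_i$, $\dashv_i$,
$\perp_i$ for each $i\in I$. We write
\begin{equation}\label{eq:star}
 a*_ib=a\vdash_ib+a\dashv_ib+a\perp_ib .
\end{equation}
Given $H\subseteq\{1,\dots,n\}$, call the variables $x_k$, $k\in H$,
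\emph{marked}. For an $\Omega$-monomial $u$ define $u^H$ by $x_k^H=x_k$ and
\begin{equation}\label{eq:split}
 (v\circ_iw)^H=
 \begin{cases}
  v^H*_iw^H      & \text{if neither $v$ nor $w$ contains a marked variable},\\
  v^H\vdash_iw^H & \text{if only $w$ does},\\
  v^H\dashv_iw^H & \text{if only $v$ does},\\
  v^H\perp_iw^H  & \text{if both do}.
 \end{cases}
\end{equation}
By linearity, this defines $f^H$ for every polylinear $f=f(x_1,\dots,x_n)$.

\begin{defn}[\cite{BBGN,GK}]\label{defn:dend}
An $\Omega^{(3)}$-algebra is \emph{tri-$\Var$-dendriform} if it satisfies
$f^H=0$ for all $f\in S$ and all nonempty $H\subseteq\{1,\dots,\deg f\}$.
It is \emph{di-$\Var$-dendriform} if all products $\perp_i$ are zero and these
identities hold for $|H|=1$.
\end{defn}

If $|H|\ge2$, then the last case of \eqref{eq:split} occurs somewhere in every
monomial of $f$. Hence di-$\Var$-dendriform algebras are exactly the
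tri-$\Var$-dendriform algebras in which all $\perp_i$ are zero.

\begin{exmp}
For the associator $f=(x_1\circ x_2)\circ x_3-x_1\circ(x_2\circ x_3)$ one gets
the seven axioms of \cite{LodayRonco}. Two of them are
\begin{align*}
 f^{\{1\}}&=(x_1\dashv x_2)\dashv x_3-x_1\dashv(x_2*x_3),\\
 f^{\{1,3\}}&=(x_1\dashv x_2)\perp x_3-x_1\perp(x_2\vdash x_3).
\end{align*}
\end{exmp}

\section{The double and the embedding theorem}\label{sec:emb}

From now on we omit the index $i$: each formula is meant for all $i\in I$.
A \emph{Rota---Baxter operator of weight $\lambda$} on an $\Omega$-algebra $B$
is a linear map $R:B\to B$ with
\begin{equation}\label{eq:RB}
 R(x)\circ R(y)=R\big(R(x)\circ y+x\circ R(y)+\lambda\,x\circ y\big),
 \quad x,y\in B.
\end{equation}
An \emph{embedding} of an $\Omega^{(3)}$-algebra $A$ into $(B,R)$ is an
injective linear map $\iota:A\to B$ such that
\begin{equation}\label{eq:emb}
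\begin{gathered}
 \iota(a\vdash b)=R(\iota a)\circ\iota b,\qquad
 \iota(a\dashv b)=\iota a\circ R(\iota b),\\
 \iota(a\perp b)=\lambda\,\iota a\circ\iota b .
\end{gathered}
\end{equation}

Let $A$ be any $\Omega^{(3)}$-algebra, and let $A'=\{a'\mid a\in A\}$ be a second
copy of the space $A$. The \emph{double} \cite{GK} is the $\Omega$-algebra
$\hat A=A\oplus A'$ with the products
\begin{equation}\label{eq:double}
\begin{aligned}
 a\circ b&=a*b, &\qquad a\circ b'&=(a\vdash b)',\\
 a'\circ b&=(a\dashv b)', &\qquad a'\circ b'&=(a\perp b)'.
\end{aligned}
\end{equation}
The sum of these four equalities is
\[
 (a+a')\circ(b+b')=a*b+(a*b)' .
\]
Thus both subspaces
\[
 \Delta_0=A,\qquad \Delta_1=\{a+a'\mid a\in A\}
\]
are \emph{subalgebras} of $\hat A$. Clearly,
\[
 \hat A=\Delta_0\oplus A'=\Delta_1\oplus A',\qquad \Delta_0\cap\Delta_1=0 .
\]

\begin{lem}\label{lem:RB}
Let $\varepsilon=1$, or let $\varepsilon=0$ and all products $\perp$ be zero.
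Then the linear map $R=R_\varepsilon$ given by $R(\Delta_\varepsilon)=0$ and
$R(a')=a$ is a Rota---Baxter operator of weight $\varepsilon$ on $\hat A$.
\end{lem}

\begin{proof}
It suffices to check \eqref{eq:RB} for $x,y\in\Delta_\varepsilon\cup A'$.
For $x=a'$, $y=b'$ it reads $a*b=a\vdash b+a\dashv b+\varepsilon\,a\perp b$,
which is true. Let $x\in\Delta_\varepsilon$. Then \eqref{eq:RB} reads
\[
 0=R\big(x\circ(R(y)+\varepsilon y)\big).
\]
The element $R(y)+\varepsilon y$ equals $\varepsilon y$ for
$y\in\Delta_\varepsilon$ and $b+\varepsilon b'$ for $y=b'$. So both factors lie
in the subalgebra $\Delta_\varepsilon$, and $R$ kills their product. The case
$y\in\Delta_\varepsilon$ is symmetric.
\end{proof}

For $\mathbf a=(a_1,\dots,a_n)\in A^n$, denote by $\mathbf a^H$ the tuple
obtained by replacing $a_k$ with $a_k'$ for all $k\in H$.

\begin{lem}\label{lem:value}
If $f$ is polylinear of degree $n$ and $\emptyset\ne H\subseteq\{1,\dots,n\}$,
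then $f(\mathbf a^H)=f^H(\mathbf a)'$ in $\hat A$.
\end{lem}

\begin{proof}
We claim that the value of any monomial $u$ at $\mathbf a^H$ is
$u^H(\mathbf a)'$ if $u$ contains a marked variable, and $u^H(\mathbf a)$
otherwise. This is clear for a variable. It passes from $v$ and $w$ to
$v\circ w$, because the four products in \eqref{eq:double} are, in order, the
four cases of \eqref{eq:split}. Finally, every monomial of $f$ contains a marked
variable.
\end{proof}

\begin{thm}[{\cite[Theorems 1 and 2]{GK}}]\label{thm:double}
An $\Omega^{(3)}$-algebra $A$ is tri-$\Var$-dendriform if and only if
$\hat A\in\Var$. In particular, when all products $\perp$ are zero, $A$ is
di-$\Var$-dendriform if and only if $\hat A\in\Var$.
\end{thm}

\begin{proof}
If $\hat A\in\Var$, then $A$ is tri-$\Var$-dendriform by Lemma~\ref{lem:value}.

Conversely, let $A$ be tri-$\Var$-dendriform and $f\in S$. By
Lemma~\ref{lem:value} and polylinearity, $f$ vanishes on $\hat A$ whenever one
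of its arguments lies in $A'$. Hence the value of $f$ depends only on the
classes of the arguments modulo $A'$. For all $a_k,b_k\in A$ we obtain
\[
 f(a_1+b_1',\dots,a_n+b_n')=f(a_1,\dots,a_n)=f(a_1+a_1',\dots,a_n+a_n').
\]
The second expression lies in the subalgebra $\Delta_0$, and the third lies in
the subalgebra $\Delta_1$. Since $\Delta_0\cap\Delta_1=0$, all three are zero.
\end{proof}

\begin{thm}[\cite{GK}]\label{thm:main}
Let $A$ be a di-$\Var$-dendriform algebra and $\lambda=0$, or let $A$ be a
tri-$\Var$-dendriform algebra and $\lambda$ any nonzero scalar. Then $A$ embeds
into an algebra from $\Var$ with a Rota---Baxter operator of weight $\lambda$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:double}, $\hat A\in\Var$. For $\lambda=0$ take $R=R_0$ and
$\iota a=a'$. For $\lambda\ne0$ take $R=\lambda R_1$ and
$\iota a=\lambda^{-1}a'$. By Lemma~\ref{lem:RB}, $R$ has weight $\lambda$ (in
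the second case, multiply the relation for $R_1$ by $\lambda^2$). In both cases
$R(\iota a)=a$, so \eqref{eq:emb} amounts to the last three formulas of
\eqref{eq:double}.
\end{proof}

The universal enveloping Rota---Baxter algebra $U_\lambda(A)$ is the
Rota---Baxter algebra of weight $\lambda$ in $\Var$ generated by symbols
$\iota a$, linear in $a\in A$, with the defining relations \eqref{eq:emb}.
Every embedding factors through the canonical map $A\to U_\lambda(A)$, which
gives the following statement.

\begin{cor}[{\cite[Corollaries 1 and 2]{GK}}]
For $A$ and $\lambda$ as in Theorem~\ref{thm:main}, the canonical map
$A\to U_\lambda(A)$ is injective.
\end{cor}

This completes the proof of the embedding theorem. We did not need the known
fact that a Rota---Baxter algebra is itself dendriform, on which one
implication of Theorem~\ref{thm:double} rests in \cite{GK}. It is proved there
by two further inductions, and it also follows from Lemma~\ref{lem:value}.

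\begin{prop}[cf.\ \cite{Aguiar,BBGN,Fard,GK}]\label{prop:RB}
Let $B\in\Var$ have a Rota---Baxter operator $R$ of weight $\lambda$. Then the
products $a\vdash b=R(a)\circ b$, $a\dashv b=a\circ R(b)$,
$a\perp b=\lambda\,a\circ b$ make the space $B$ a tri-$\Var$-dendriform algebra
$A$ (a di-$\Var$-dendriform one if $\lambda=0$).
\end{prop}

\begin{proof}
Put $C=\Bbbk[t]/(t^2-\lambda t)$. Since $S$ is polylinear, $C\otimes B\in\Var$.
By \eqref{eq:RB} and \eqref{eq:double}, the map
$\varphi(a+b')=1\otimes R(a)+t\otimes b$ is a homomorphism
$\hat A\to C\otimes B$. For $f\in S$ and $H\ne\emptyset$,
Lemma~\ref{lem:value} gives
$t\otimes f^H(\mathbf a)=\varphi(f(\mathbf a^H))=0$, so $f^H(\mathbf a)=0$.
\end{proof}

\begin{remark}
For $\lambda\ne0$, the three products of Proposition~\ref{prop:RB} are divided
by $\lambda$ in \cite[Proposition~5]{GK}. In that normalization, the embedding
into $(\hat A,\lambda R_1)$ is $a\mapsto a'$. The only scalar we have inverted
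is $\lambda$, so all proofs work over a commutative unital ring, with
``invertible'' in place of ``nonzero''.
\end{remark}

\begin{remark}
The same proof applies to operations of higher arity, considered in
\cite{GK14,PBG}. An $m$-ary operation $\omega$ splits into operations
$\omega^L$, $\emptyset\ne L\subseteq\{1,\dots,m\}$, where $\omega^L=0$ for
$|L|>1$ in the dialgebra case. Let $\omega^\emptyset$ be their sum. Rule
\eqref{eq:split} now replaces $\omega$ with $\omega^L$, where $L$ lists the
arguments containing a marked variable. The double is given by
$\omega(\mathbf a)=\omega^\emptyset(\mathbf a)$ and
$\omega(\mathbf a^L)=\omega^L(\mathbf a)'$ for $L\ne\emptyset$. Adding these
equalities shows that $\Delta_1$ is a subalgebra, so Lemma~\ref{lem:value} and
Theorem~\ref{thm:double} keep their proofs. The Rota---Baxter relation of weight
$\varepsilon$ is
\[
 \omega(Rx_1,\dots,Rx_m)
 =R\Big(\sum_{L\ne\emptyset}\varepsilon^{|L|-1}\omega(y_1^L,\dots,y_m^L)\Big),
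\]
where $y^L_k=x_k$ for $k\in L$ and $y_k^L=Rx_k$ otherwise. Take
$R=R_\varepsilon$. If $x_k=a_k'$ for all $k$, both sides equal
$\omega^\emptyset(\mathbf a)$. If some $x_j$ lies in $\Delta_\varepsilon$, the
sum is the value of $\omega$ with $x_j$ in position $j$ and
$Rx_k+\varepsilon x_k$ in each position $k\ne j$. This value lies in
$\Delta_\varepsilon$, so both sides are zero. As before, $a\mapsto a'$ is an
embedding for the weights $0$ and $1$, and other weights follow by rescaling.
\end{remark}

\section{The case of skew trialgebras}\label{sec:skew}

In this section, replace \eqref{eq:star} with $a*b=a\vdash b+a\dashv b$, both in
\eqref{eq:split} and in \eqref{eq:double}. The products $\perp$ need not be zero.
An \emph{s-tri-$\Var$-dendriform algebra} \cite{GK} is an $\Omega^{(3)}$-algebra
satisfying the resulting identities $f^H=0$ ($f\in S$, $H\ne\emptyset$) together
with $(x_1\perp_ix_2)\vdash_jx_3=0$ and $x_1\dashv_i(x_2\perp_jx_3)=0$.
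The last two families will not be used.

\begin{thm}[{\cite[Theorem 3]{GK}}]
If $A$ is an s-tri-$\Var$-dendriform algebra, then $\hat A\in\Var$, the map
$R(a+b')=b$ is a Rota---Baxter operator of weight zero on $\hat A$, and
\[
 (a\vdash b)'=R(a')\circ b',\quad (a\dashv b)'=a'\circ R(b'),\quad
 (a\perp b)'=a'\circ b'.
\]
\end{thm}

\begin{proof}
The proof of Lemma~\ref{lem:value} does not depend on the formula for $*$. Hence
every $f\in S$ vanishes when one of its arguments lies in $A'$. The identities
with $|H|=1$ say that $(A,\vdash,\dashv)$ is di-$\Var$-dendriform. Its double
lies in $\Var$ by Theorem~\ref{thm:double} and contains $(A,*)$, so $f$ also
vanishes when all arguments lie in $A$. Thus $\hat A\in\Var$. The proof of
Lemma~\ref{lem:RB} for $\varepsilon=0$ uses the vanishing of $\perp$ only to get
$a*b=a\vdash b+a\dashv b$, which now holds by definition. The displayed
equalities are the last three formulas of \eqref{eq:double}.
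\end{proof}

\end{document}
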